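\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\title{The $p$-torsion of hyperelliptic curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In every characteristic $p>2$, we determine which Ekedahl--Oort strata of fixed codimension meet the hyperelliptic locus in a component of the expected dimension when the genus is large. They are exactly those with $a$-number at most $(p+1)/2$. In particular, every symmetric ${\rm BT}_1$ group scheme with such an $a$-number is, up to an ordinary factor, the $p$-torsion of a hyperelliptic Jacobian. We also find group schemes which occur for no hyperelliptic curve, whatever ordinary factor is added, and likewise for curves of any bounded gonality. The method is to study exact differentials as a module over $k[x^p]$.
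\end{abstract}

\section{Introduction}

The $p$-torsion of a principally polarized abelian variety in characteristic $p$ is a symmetric ${\rm BT}_1$ group scheme. Its isomorphism class defines the Ekedahl--Oort stratification of the moduli space $\CA_g$. One would like to know which strata contain the Jacobian of a smooth hyperelliptic curve, and in what dimension they meet the hyperelliptic locus $\CH_g$. Glass and Pries raised this problem in \cite{GP,GP2} and solved its analogue for the $p$-rank. In this paper we study it when the non-ordinary part of the $p$-torsion is fixed and the genus is large. A dimension count then predicts a large intersection. We find exactly when some component has the predicted dimension, and we show that the intersection can be empty.

By a {\it type} we mean a symmetric ${\rm BT}_1$ group scheme $G$ of $p$-rank $0$, say of order $p^{2d}$. Its $a$-number is $a(G)=\dim\Hom(\alpha_p,G)$. A curve $X$ of genus $g$ {\it has type $G$} if
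$$\Jac(X)[p]\simeq G\oplus(\ZZ/p\oplus\mu_p)^{g-d}.$$
The corresponding stratum $S_g(G)\subset\CA_g$ has a codimension $c(G)$ which is independent of $g$. Let $\CH_g(G)$ be the locus of smooth hyperelliptic curves of type $G$. Its expected dimension is $2g-1-c(G)$.

For odd $p$, few types are known to occur in all large genera. The square of the $p$-torsion of a supersingular elliptic curve occurs for $p\ge5$ by \cite{GP}, and the other type with $d=2$ occurs by \cite{Pr}. There are further examples of small genus in \cite{DH,Zho}. Our first result has no restriction on $d$.

\bigskip\noindent{\bf Theorem \ref{Texist}.}
Suppose $a(G)\le(p+1)/2$. For all sufficiently large $g$, there is a smooth hyperelliptic curve of genus $g$ and type $G$ at which $\CH_g$ is transversal to $S_g(G)$. In particular, $\CH_g(G)$ has a component of dimension $2g-1-c(G)$.

\bigskip
Thus any given group scheme $G$ can be prescribed as soon as $p\ge 2a(G)-1$. The bound on the $a$-number is sharp for the statement about dimension.

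\bigskip\noindent{\bf Theorem \ref{Texcess}.}
Suppose $a=a(G)\ge(p+3)/2$. For every $g$, every component of $\CH_g(G)$ has dimension at least $2g-1-c(G)+\binom{a-(p-1)/2}{2}$.

\bigskip
For $p=3$, an excess of this kind was found by Garton, Thunder and Weir \cite{GTW}. They proved that the non-empty $a$-number strata of $\CH_g$ with $a\ge1$ have codimension $2a-1$.

One might now expect every type to occur. Indeed, for $p>3$, Pries and Ulmer \cite{PU} realized every type as a direct factor of the $p$-torsion of a hyperelliptic Jacobian. The restrictions in \cite{Ek,Re,Fr} all disappear when a large ordinary factor is added, and those of Elkin and Pries \cite{EP} in characteristic $2$ come from wild ramification. Nevertheless this expectation is false. Let $G_m$ be the $p$-torsion of the minimal $p$-divisible group \cite{Oo2} of height $6m+4$ with slopes $\frac{m+1}{3m+2}$ and $\frac{2m+1}{3m+2}$.

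\bigskip\noindent{\bf Theorem \ref{Tempty}.}
For every $\gamma\ge2$ there is an $m_0=m_0(p,\gamma)$ with the following property. If $m\ge m_0$ and $r$ is sufficiently large, then no smooth curve of gonality at most $\gamma$, of any genus, has type $G_m^r$.

\bigskip
In particular, in every odd characteristic there is a type $G$ for which $S_g(G)$, a stratum of constant codimension, is disjoint from $\CH_g$ for all $g$. We give no explicit bound for $g$ in Theorem \ref{Texist} or for $r$ in Theorem \ref{Tempty}. We also do not decide in general which types with $a(G)\ge(p+3)/2$ occur.

In Section \ref{S2} we attach a symplectic bundle on $\PP$ to a hyperelliptic curve, and Theorem \ref{Texcess} follows in Section \ref{S3}. The obstruction to transversality is a space of quadratic relations among differentials. In Section \ref{S4} we destroy such relations, without changing the type, by adding small clusters of branch points. In Section \ref{S5} we combine this with the fibre products of \cite{GP} to prove Theorem \ref{Texist}. In Section \ref{S6} we reduce Theorem \ref{Tempty} to a rigidity property of operators which satisfy $\Phi T=T^{p^3}\Phi$ up to an error of bounded rank.

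The base field $k$ is algebraically closed of characteristic $p>2$, and we put $n=(p-1)/2$. The conditions we impose on a curve of given genus are constructible. So to find a curve over $k$ satisfying them, it is enough to find one over an algebraically closed extension of $k$.

\section{Exact differentials of hyperelliptic curves}\label{S2}

\subsection{The Ekedahl--Oort strata}

Let $X$ be a smooth curve of genus $g$. The Dieudonn\'e module of $\Jac(X)[p]$ is $D=H^1_{\rm dR}(X)$, \cite{Oda}. Its alternating pairing satisfies $\langle Fe,e'\rangle=\langle e,Ve'\rangle^p$. The space $H=H^0(X,\Omega^1)$ equals $\ker F=VD$, and $V$ acts on it as the Cartier operator $C$. Let
$$W=\ker (C|_H),\qquad N=\ker (C^g|_H).$$
If $X$ has type $G$ of order $p^{2d}$, then $\dim W=a(G)$ and $\dim N=d$.

We use the following facts from \cite{Oo,EvdG,Zha}. The strata of $\CA_g$ are indexed by sequences $\varphi(0)=0,\varphi(1),\dots,\varphi(g)$ with steps $0$ or $1$. The stratum of $\varphi$ is smooth of codimension $\sum(i-\varphi(i))$. It has $a$-number $g-\varphi(g)$ and $p$-rank $\max\{i:\varphi(i)=i\}$, and it lies in the closure of the stratum of $\varphi'$ if $\varphi\le\varphi'$ termwise. The strata are the fibres of a smooth morphism from $\CA_g$ to the smooth stack of symplectic $F$-zips, which classifies $D$ with its pairing, Hodge filtration, $F$ and $V$. The locus with $a$-number exactly $a$ is smooth of codimension $a(a+1)/2$.

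Let $I_r$ be the unique type of order $p^{2r}$ with $a$-number $1$.

\subsection{A symplectic bundle}

For a squarefree polynomial $f$, let $X_f$ be the smooth curve $y^2=f(x)$. We identify a form $h\,dx/y$ with the function $h$, and write $W(f)$ and $N(f)$ for the resulting spaces of polynomials. Unless we say otherwise, $f$ has degree $2g+2$. Let $K=k(x^p)$.

The holomorphic, locally exact forms which are odd under the hyperelliptic involution form a vector bundle $\CE$ of rank $p-1=2n$ on the line with coordinate $x^p$. We have $H^0(\CE)=W$. By \cite[\S4]{Ra}, the formula $(du,dv)\mapsto C(u\,dv)$ defines a perfect alternating pairing on the sheaf of locally exact forms. By duality for the double cover, it induces a perfect alternating pairing $\CE\times\CE\to\CO(-2)$. Therefore
\begin{equation}\label{Esplit}
\CE(1)\simeq\bigoplus_{i=1}^n\bigl(\CO(b_i)\oplus\CO(-b_i)\bigr),\qquad b_i\ge0,\quad \sum b_i=\dim W.
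\end{equation}
We say that $X_f$ is {\it free} if a $k$-basis of $W$ is linearly independent over $K$. Equivalently, $H^0(\CE(-1))=0$, which means that no non-zero $h$ has both $h$ and $x^ph$ in $W$. In this case all $b_i\le1$, so the $a$-number is at most $n$.

If $h_1,\dots,h_r\in k(x)$ are independent over $K$, then their Wronskian is non-zero. So at a general point, no non-zero $k$-linear combination of them vanishes to order $r$.

\begin{lemma}\label{Ltwist}
If $X_f$ is free, then $X_{f\cdot(x-\alpha)(x-\beta)}$ is ordinary for general $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $a=\dim W$. The space $U=H^0(\CE(1))$ consists of the polynomials $h$ of degree less than $g+p$ with $h\,dx/y$ exact. By (\ref{Esplit}), it has dimension $2n$, and its $K$-span has dimension $2n-a\ge n$. So for general $\alpha$, the subspace $U_\alpha$ of elements vanishing to order $n$ at $\alpha$ has dimension $n$.

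Write $U_\alpha=H^0(\CE')$, where $\CE'\subset\CE(1)$ is defined by the same vanishing condition. Since $a\le n$, no non-zero element of $W$ vanishes to order $n$ at $\alpha$. Thus $H^0(\CE'(-1))=0$, and a basis of $U_\alpha$ is independent over $K$. Hence no non-zero element of $U_\alpha$ vanishes to order $n$ at a general point $\beta$. But if $h'\in W(f\cdot(x-\alpha)(x-\beta))$, then $h'(x-\alpha)^n(x-\beta)^n$ is such an element. So $h'=0$.
\end{proof}

\subsection{Transversality}

Identify $\Sym^2H$ with a space of symmetric polynomials $A(x,x')$. Let $W\cdot N$ be the subspace spanned by products of an element of $W$ and an element of $N$. Let $\nu(X)$ be the largest order of vanishing along $x=x'$ of a non-zero element of $W\cdot N$, or $0$ if $W=0$. It is even. We say that $X$ is {\it transversal} if $\nu(X)=0$. A curve with $a$-number $1$ is both free and transversal.

\begin{lemma}\label{Lnu}
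One has $\nu(X)<p$ if and only if $W\cdot N\to\Sym^2_K k(x)$ is injective. This holds if $X$ is free.
\end{lemma}

\begin{proof}
The first claim follows from $k(x)\otimes_Kk(x)=k(x)[x']/(x'-x)^p$. Suppose $X$ is free, let $\omega_i$ be a basis of $W$, and suppose $\sum\omega_i\eta_i$ maps to zero, with $\eta_i\in N$. Then each $\eta_i$ lies in $KW$. So it is exact, and lies in $W$. Finally, $\Sym^2W$ injects into $\Sym^2_Kk(x)$.
\end{proof}

Below, $R$ denotes a complete rank one valuation ring containing $k$, with residue field $k$ and algebraically closed fraction field. An {\it arc} is an $R$-valued point.

\begin{lemma}\label{Ltrans}
Suppose $X$ is transversal, of genus $g$ and type $G$.
\begin{description}
\item{i)} The morphism $\CH_g\to\CA_g$ is transversal to $S_g(G)$ at $X$.
\item{ii)} If $S_g(G)$ lies in the closure of $S_g(G')$, then there is a transversal curve of type $G'$.
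\end{description}
\end{lemma}

\begin{proof}
The cotangent space of $\CA_g$ is $\Sym^2H$, and the codifferential of $\CH_g\to\CA_g$ is multiplication of forms, that is, restriction to $x=x'$. This is injective on $W\cdot N$. So for i) it suffices to show that a tangent vector $\xi\in(\Sym^2H)^*$ which annihilates $W\cdot N$ is tangent to $S_g(G)$.

Taking the local-local part of the $p$-divisible group gives a map of deformation spaces with derivative $\xi\mapsto\xi|_N$. This map is smooth, and $S_g(G)$ is the inverse image of the corresponding stratum. So we may replace $D$ by its local-local part and assume $H=N$. Then $\xi$ is a symmetric form on $H/W$, which we extend to a symmetric form on $D/FD$. The latter corresponds to an element $\theta\in\mathfrak{sp}(D)$ with $\theta F=0$ and $V\theta=0$. Over the dual numbers $k[\epsilon]$, the deformation $\xi$ has de Rham cohomology $D\otimes k[\epsilon]$, with constant $F$ and $V$ and with Hodge filtration $(1+\epsilon\theta)H$. Thus $1+\epsilon\theta$ trivializes the deformation of the $F$-zip. This proves i).

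By i), the fibre through $X$ of the morphism from $\CH_g$ to the stack of $F$-zips has codimension $c(G)$. As source and target are smooth, this morphism is flat at $X$. So there is an arc through $X$ whose generic point has type $G'$. Its spaces $W$ and $N$ specialize to subspaces of those of $X$. Hence it is transversal.
\end{proof}

\section{Curves with large $a$-number}\label{S3}

\begin{theorem}\label{Texcess}
Suppose $a=a(G)\ge(p+3)/2$. For every $g$, every component of $\CH_g(G)$ has dimension at least $2g-1-c(G)+\binom{a-n}{2}$.
\end{theorem}

\begin{proof}
The bundle $\CE(1)$ defines a morphism from the space of squarefree polynomials of degree $2g+2$ to the smooth stack of symplectic bundles of rank $2n$ on $\PP$. Let $\mathcal B$ be the bundle as in (\ref{Esplit}) with $\sum b_i=a$ and all $|b_i-b_j|\le1$. Then all $b_i\ge1$, and the closure $Z$ of the point $\mathcal B$ has codimension
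$$\delta=h^1(\Sym^2\mathcal B)=\sum_{i\le j}(b_i+b_j-1)=(n+1)a-\frac{n(n+1)}2 .$$
Every bundle $\bigoplus\CO(b_i)$ of rank $n$ and degree $a$ is a specialization of the balanced one. So every curve with $a$-number $a$ maps to $Z$, while every curve which maps to $Z$ has $a$-number at least $a$. Since the stack is smooth, every component of the locus in $\CH_g$ with $a$-number exactly $a$ has codimension at most $\delta$.

Inside the smooth locus of $\CA_g$ with $a$-number $a$, the stratum $S_g(G)$ is locally defined by $c(G)-a(a+1)/2$ equations. The result follows because $a(a+1)/2-\delta=\binom{a-n}2$.
\end{proof}

\section{Clusters of branch points}\label{S4}

\subsection{Smoothing with constant type}

Let $f_0$ be squarefree of even degree. Let $\mu_j\in k$ be distinct points with $f_0(\mu_j)\ne0$, and let $T_j$ be monic squarefree polynomials of degrees $d_j\ge2$. Consider
\begin{equation}\label{Ecluster}
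f=f_0(x)\prod_j\rho_j^{d_j}\,T_j\Bigl(\frac{x-\mu_j}{\rho_j}\Bigr).
\end{equation}
Let $\Lambda$ be the power series ring in the $\sqrt{\rho_j}$ and, if we wish, in parameters deforming the coefficients of $f_0$ and the $T_j$. Then $X_f$ extends to a semistable curve over $\Lambda$. The closed fibre consists of the {\it tails} $X_{T_j}$ and of a main component, defined by $f_0\prod_{d_j\text{ odd}}(x-\mu_j)$. The type of a semistable curve is the sum of the types of its normalized components.

\begin{lemma}\label{Leqs}
Let $G$ be the type of the closed fibre. The points of ${\rm Spec}\,\Lambda$ with type $G$ form a closed subset defined by $c(G)$ equations.
\end{lemma}

\begin{proof}
The Raynaud extension of the Jacobian is an extension of a principally polarized abelian scheme $B$ over $\Lambda$ by a torus, \cite[Ch.\ II--III]{FC}. At each point, the $p$-torsion of $B$ and that of the Jacobian have the same local-local part. So the locus is the inverse image of a smooth stratum of codimension $c(G)$.
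\end{proof}

Write $(W\cdot N)_\nu$ for the subspace of $W\cdot N$ vanishing to order at least $\nu$ along $x=x'$.

\begin{lemma}\label{Lspec}
Suppose the $d_j$ are even and the tails are ordinary. Consider an arc with all $\rho_j\ne0$ on which $X_f$ has the same type as the main component $X_{f_0}$ of the closed fibre. Then reduction of coefficients, followed by division by $\prod(x-\mu_j)^{d_j/2}$, gives an isomorphism
$$(N(f)\cap R[x])\otimes_Rk\simeq N(f_0),$$
and likewise for $W$. Hence each $\dim(W\cdot N)_\nu$ is no larger for $X_f$ than for $X_{f_0}$, and $X_f$ is free if $X_{f_0}$ is.
\end{lemma}

\begin{proof}
Scale a non-zero element of $N(f)$ so that it reduces to a non-zero section of the dualizing sheaf of the closed fibre. This section is killed by a power of $C$. So it has no residues, and it vanishes on the ordinary tails. It is therefore a non-zero element of $N(f_0)$. Thus the map is well defined and injective, and the dimensions agree. The same argument applies to $W$. The last assertions follow by reducing a linear relation.
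\end{proof}

The next lemma adapts the argument at the boundary $\Delta_0$ used in \cite{FvdG,GP,Pr}.

\begin{lemma}\label{Lnodes}
Suppose $X_{f_0}$ is transversal of type $G$. There are a deformation $\tilde f_0\in R[x]$ of $f_0$ and a non-zero $\rho$ in the maximal ideal of $R$ such that $\tilde f_0\prod_j((x-\mu_j)^2-\rho^2)$ defines a transversal curve of type $G$.
\end{lemma}

\begin{proof}
Take $T_j=z^2-1$ and all $\rho_j=\rho$, and let $f_0$ vary. The locus of type $G$ is defined by $c(G)$ equations. By Lemma \ref{Ltrans}, its intersection with the divisor $\rho=0$ has codimension $c(G)$ in that divisor. So it contains an arc with $\rho\ne0$. Now apply Lemma \ref{Lspec}.
\end{proof}

\subsection{Removing quadratic relations}

Fix a type $G\neq0$ of order $p^{2d}$, and let $q=p^d$ and $m=p+1$. We use the tails
$$T(z)=z^{2m}-2bz^m+1,\qquad b\in k.$$
They are ordinary for general $b$, because at $b=1$ the curve consists of two lines meeting in $m$ nodes. Define the Legendre polynomials $P_l$ by $(1-2bw+w^2)^{-1/2}=\sum P_l(b)w^l$. They are non-zero modulo $p$, since $P_l(1)=1$. For $0\le i<m$, choose $l_i\ge1$ with $ml_i\equiv i+1\bmod q$, and put
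$$c_i=b-P_{l_i}(b)/P_{l_i-1}(b).$$

\begin{lemma}\label{Lsum}
Suppose $\nu$ is even and $2\le\nu\le p-1$. Let $\theta=(m+\nu)/2$. For general $b$,
$$\Sigma_\nu:=\sum_{i=0}^\nu(-1)^i\binom\nu i\,c_i\,(i-\theta)^{\nu-2}\ne0 .$$
\end{lemma}

\begin{proof}
Put $b=1+2s$. From $P_l(1+2s)=\sum_j\binom lj\binom{l+j}js^j$ one finds
$$P_l/P_{l-1}=1+2ls-l(l-1)^2s^2+O(s^3).$$
As $l_i\equiv i+1\bmod p$, the coefficient of $s^2$ in $c_i$ is $i^3+i^2$. The operator $\sum_i(-1)^i\binom\nu i$ kills polynomials in $i$ of degree less than $\nu$. It sends $i^\nu$ to $\nu!$ and $i^{\nu+1}$ to $\nu!\,\nu(\nu+1)/2$. Since $\theta=(\nu+1)/2$ in $k$, the coefficient of $s^2$ in $\Sigma_\nu$ is
$$\nu!\Bigl(\frac{\nu(\nu+1)}2+1-(\nu-2)\theta\Bigr)=\nu!\,(\nu+2).$$
This is non-zero in $k$, because $\nu<p$ and $\nu+2$ is even and less than $2p$.
\end{proof}

Fix a general $b$. Let $f\in R[x]$ be as in (\ref{Ecluster}), with $\mu_1=0$, $T_1=T$ and $\varepsilon=\rho_1^m\ne0$. On the annulus $|\rho_1|<|x|<1$, we choose a square root of $f$.

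\begin{lemma}\label{Lpolar}
Suppose $h\in R[x]$ and $C^d(h\,dx/y)=0$. Write $h/\sqrt f=\sum_{i\in\ZZ}\phi_ix^i$ on the annulus. Then $\phi_i\in R$, and modulo $\varepsilon^2$ one has
$$\phi_{i-m}\equiv\varepsilon c_i\phi_i\quad(0\le i<m),\qquad\qquad \phi_i\equiv0\quad(i<-m).$$
\end{lemma}

\begin{proof}
We can write $h/\sqrt f=v(x)\,(x^{2m}-2b\varepsilon x^m+\varepsilon^2)^{-1/2}$ with $v=\sum v_ix^i\in R[[x]]$. The second factor equals $\sum_lP_l\,\varepsilon^lx^{-m(l+1)}$. So for $0\le i<m$ and $l\ge1$,
\begin{equation}\label{Ecoef}
\phi_{i-ml}\equiv\varepsilon^{l-1}(P_{l-1}v_i+\varepsilon P_lv_{i+m})\bmod\varepsilon^{l+1},\qquad \phi_i\equiv v_{i+m}\bmod\varepsilon .
\end{equation}
The hypothesis says that $hf^{(q-1)/2}$ has no term $x^j$ with $q\mid j+1$. The same then holds for $h/\sqrt f$, which is its product with a $q$-th power. In particular $\phi_{i-ml_i}=0$, and so
$$v_i\equiv-\varepsilon\,(P_{l_i}/P_{l_i-1})\,v_{i+m}\bmod\varepsilon^2 .$$
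Substituting this in (\ref{Ecoef}) gives the first congruence when $l=1$ and the second when $l\ge2$.
\end{proof}

The following proposition is the key step in the proof of Theorem \ref{Texist}.

\begin{proposition}\label{Plower}
Suppose there is a hyperelliptic curve $X$ of type $G$ with $\nu(X)<p$. Then there is a transversal curve of type $G$. It can be chosen free if $X$ is free.
\end{proposition}

\begin{proof}
Write $X=X_{f_0}$ and suppose $\nu=\nu(X)\ge2$. It suffices to find a curve as in Lemma \ref{Lspec} for which $\dim(W\cdot N)_\nu$ is strictly smaller, since we can then repeat the process.

Choose a non-zero $A_0=(x-x')^\nu B(x,x')$ in $W\cdot N$. Then $B(x,x)\ne0$. Choose $c(G)+1$ points $\mu_j$ with $B(\mu_j,\mu_j)f_0(\mu_j)\ne0$. Form (\ref{Ecluster}) with all $T_j=T$, letting only the $\rho_j$ vary. By Lemma \ref{Leqs}, there is an arc of type $G$ on which some $\rho_j$ is non-zero. We delete the factors with $\rho_j=0$; this only removes ordinary tails. So we obtain a smooth curve $X_f$ to which Lemma \ref{Lspec} applies. We may assume that $\rho_1\ne0$ and $\mu_1=0$.

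Suppose $\dim(W\cdot N)_\nu$ has not dropped. Then $A_0$ lifts to an integral element $A$ of $(W(f)\cdot N(f))_\nu$. Expand
$$\frac{A(x,x')}{\sqrt{f(x)}\sqrt{f(x')}}=\sum_{i,j\in\ZZ} A_{i,j}\,x^ix'^j$$
on the product of two annuli. The reduction of this series is a power series whose lowest term is $B_0(x-x')^\nu$, with $B_0\in k^*$.

The series vanishes to order $\nu$ along $x=x'$. Apply powers of $x\,\partial/\partial x$, set $x'=x$, and take the coefficient of $x^{\nu-m}$. This gives
$$\sum_{i+j=\nu-m}A_{i,j}\,\pi(i)=0$$
for every polynomial $\pi$ of degree less than $\nu$. We take $\pi(i)=(i-\frac{\nu-m}2)^{\nu-2}$, so that the terms are symmetric in $i$ and $j$.

In each term, at least one index is negative. By Lemma \ref{Lpolar}, the term is divisible by $\varepsilon^2$ if both are negative or if one is less than $-m$. Up to symmetry, the remaining coefficients are
$$A_{i-m,\nu-i}\equiv\varepsilon c_iA_{i,\nu-i}\bmod\varepsilon^2,\qquad0\le i\le\nu,$$
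and $A_{i,\nu-i}$ reduces to $(-1)^i\binom\nu iB_0$. Dividing the sum by $\varepsilon$ and reducing, we obtain $2B_0\Sigma_\nu=0$. This contradicts Lemma \ref{Lsum}.
\end{proof}

\section{Curves with small $a$-number}\label{S5}

We now form direct sums of types. As in \cite{GP}, we use two hyperelliptic covers whose branch loci differ in two points, so that their fibre product is again hyperelliptic. The difficulty is to prescribe the types of both.

\begin{proposition}\label{Psum}
Suppose there is a free transversal curve of type $G\ne0$, and a hyperelliptic curve of type $I_r$. Then there is a transversal curve of type $G\oplus I_r$. It can be chosen free if $a(G)<n$.
\end{proposition}

\begin{proof}
{\it Step 1: the tail.} We first find a monic polynomial $T$ of even degree $2e$, and a point $b$, such that $X_T$ is ordinary, $X_{T\cdot(z-b)}$ has type $I_r$, and the generator of $W(T\cdot(z-b))$ has the maximal degree $e-1$.

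Let $X_{f_1}$ have type $I_r$. Apply Lemma \ref{Lnodes} to it at two general points $\mu_1,\mu_2$. The resulting curve has type $I_r$. By Lemma \ref{Ltwist}, it becomes ordinary if we delete one branch point from each of the pairs $\mu_1\pm\rho$ and $\mu_2\pm\rho$. By Lemma \ref{Lspec}, the generator of its space $W$ has only one zero in the residue disc of $\mu_1$. So it is non-zero at one of the points $\mu_1\pm\rho$. Move that point to $\infty$, and let $b$ be the image of $\mu_2+\rho$. This gives $T$ and $b$, which we may take over $k$.

{\it Step 2: the two covers.} Let $X_{f_0}$ be free and transversal of type $G$, and let $a=a(G)\le n$. After a translation, Lemma \ref{Ltwist} gives $\alpha\in k^*$ such that $Y=X_{f_0\cdot x(x-\alpha)}$ is ordinary and no non-zero element of $W(f_0)$ vanishes to order $a$ at $0$ or at $\alpha$. Consider
$$f=f_0(x)\,\rho^{2e}T(x/\rho),\qquad f'=f\cdot(x-\alpha)(x-\beta),\qquad\beta=\rho b,$$
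where $\rho$, $b$ and the coefficients of $f_0$ and $T$ vary. At $\rho=0$, the first curve consists of $X_{f_0}$ and an ordinary tail. The second consists of the ordinary curve $Y$ and the tail $X_{T\cdot(z-b)}$.

By Lemma \ref{Leqs}, the locus where the two types are $G$ and $I_r$ is defined by $c(G)+c(I_r)$ equations. On $\rho=0$, the first condition involves only $f_0$ and the second only $(T,b)$. So the codimension there is exactly $c(G)+c(I_r)$, by Lemma \ref{Ltrans}. Hence there is an arc with $\rho\ne0$ on which $X_f$ has type $G$ and $X_{f'}$ has type $I_r$. We work over the fraction field of $R$.

By Lemma \ref{Lspec}, a non-zero $h\in N(f)$, suitably scaled, reduces to $x^eh_0$ with $0\ne h_0\in N(f_0)$. If $h\in W(f)$, then $h_0\in W(f_0)$. We record three facts.
\begin{description}
\item{(a)} A non-zero $h\in W(f)$ vanishes to order less than $a$ at $\alpha$, and has at most $e+a-1$ zeros with $|x|<1$.
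\item{(b)} The generator $h'$ of $W(f')$ has at least $e-1$ zeros with $|x|<1$.
\item{(c)} If $0\ne h\in N(f)$, then neither $(x-\alpha)h$ nor $(x-\beta)h$ lies in $N(f')$.
\end{description}
Here (a) follows by reduction. For (b), argue as in Lemma \ref{Lspec}. Since $Y$ is ordinary, a multiple of $h'(\rho z)$ reduces to the generator of $W(T\cdot(z-b))$, which has degree $e-1$. If (c) failed, reduction would give a non-zero element $(x-\alpha)h_0$ or $xh_0$ of $N(Y)=0$.

{\it Step 3: the fibre product.} Let $X$ be the normalized fibre product of $X_f$ and $X_{f'}$. It is a double cover of the line with coordinate $u$, where $u^2=(x-\alpha)/(x-\beta)$. By \cite[\S3]{GP},
$$\Jac(X)[p]\simeq\Jac(X_f)[p]\oplus\Jac(X_{f'})[p],$$
so $X$ has type $G\oplus I_r$. Under $(u,y)\mapsto(-u,y)$, the forms $h\,dx/y$ from $X_f$ are even, and the forms $h'dx/(yu(x-\beta))$ from $X_{f'}$ are odd. By Lemma \ref{Lnu} and Proposition \ref{Plower}, we are done if $X$ is free. If it is not, we must show that $a=n$ and $\nu(X)<p$.

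So suppose $\omega\ne0$ and $u^p\omega$ both lie in $W(X)$. We may take $\omega$ even or odd. If it is odd, then $h'(x-\alpha)^n/(x-\beta)^{n+1}$ lies in $W(f)$, which contradicts (a). So $\omega=h\,dx/y$, and up to a scalar
$$h\,(x-\alpha)^{n+1}=h'(x-\beta)^n .$$
Counting zeros with $|x|<1$, we get $e+a-1\ge e-1+n$ from (a) and (b). Thus $a=n$.

Let $K'$ be the field of rational functions of $u^p$. The space $W(X)$ has a basis $\omega_0,\omega_1,\dots,\omega_n$, where $\omega_1=\omega$, $\omega_0=u^p\omega$, and $\omega_1,\dots,\omega_n$ come from $X_f$. The latter are independent over $K'$, by parity and the freeness of $X_f$. Suppose $\sum_{i=0}^n\omega_i\eta_i$, with $\eta_i\in N(X)$, vanishes in the symmetric square over $K'$. Then $\eta_1+u^p\eta_0$ and $\eta_2,\dots,\eta_n$ lie in $K'W(X)$, so they are exact. In particular $C\eta_1=-u\,C\eta_0$.

Separating even and odd parts, (c) says that $N(X)\cap uN(X)=0$. So $\eta_0$ and $\eta_1$ are exact too, and our element lies in $\Sym^2W(X)$. This space injects into the symmetric square over $K'$, because its monomial basis maps to distinct elements of the form $u^{pl}\omega_i\omega_j$ with $1\le i\le j\le n$. Hence $\nu(X)<p$ by Lemma \ref{Lnu}.
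\end{proof}

We can now prove the existence theorem.

\begin{theorem}\label{Texist}
Suppose $a(G)\le(p+1)/2$. For all sufficiently large $g$, there is a smooth hyperelliptic curve of genus $g$ and type $G$ at which $\CH_g$ is transversal to $S_g(G)$. In particular, $\CH_g(G)$ has a component of dimension $2g-1-c(G)$.
\end{theorem}

\begin{proof}
A supersingular elliptic curve has type $I_1$. If $I_r$ occurs, then Proposition \ref{Psum} gives a transversal curve of type $I_r\oplus I_1$. The sequence $\varphi$ of $I_{r+1}$ is the largest one with its $p$-rank. So $I_{r+1}$ occurs, by Lemma \ref{Ltrans}. Thus every $I_r$ occurs, for a curve which is necessarily free and transversal.

Applying Proposition \ref{Psum} repeatedly, we get free transversal curves of type $I_r^a$ for $1\le a\le n$, and then a transversal curve of type $I_r^{n+1}$.

Suppose $G$ has order $p^{2d}$. Let $a=n+1$ and $r=\max(d,1)$, and take a transversal curve of type $I_r^a$, say of genus $g$ and $p$-rank $\sigma=g-ar$. The ranks of the powers of $C$ show that its sequence is $\varphi(i)=i$ for $i\le\sigma$ and $\varphi(i)=\max(\sigma,i-a)$ for $i\ge\sigma$. The stratum $S_g(G)$ has $p$-rank at least $\sigma$ and $a$-number at most $a$. So its sequence is termwise at least $\varphi$. By Lemma \ref{Ltrans}, there is a transversal curve of type $G$. By Lemma \ref{Lnodes}, there is one in every larger genus. The theorem now follows from Lemma \ref{Ltrans} i).
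\end{proof}

Together with Theorem \ref{Texcess}, this gives the following classification.

\begin{corollary}
Fix a type $G$. For large $g$, the locus $\CH_g(G)$ has a component of the expected dimension if and only if $a(G)\le(p+1)/2$.
\end{corollary}

The next corollary includes the curves with $a$-number exactly $3$ which were sought in \cite[\S5]{GP}, for $p\ge5$ and large genus.

\begin{corollary}
Suppose $1\le a\le d$ and $p\ge2a-1$. For all large $g$, there is a family of dimension $2g-1-d-\binom a2$ of smooth hyperelliptic curves with $p$-rank $g-d$ and $a$-number $a$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Texist} to the type with $\varphi(i)=\min(i-1,d-a)$ for $1\le i\le d$.
\end{proof}

\section{Curves with bounded gonality}\label{S6}

In this section, $X$ need not be hyperelliptic. Let $D_m$ be the Dieudonn\'e module with basis $z_0,\dots,z_{3m+1}$ and
$$Fz_i=z_{i+m+1},\qquad Vz_i=z_{i+2m+1},$$
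where $z_i=0$ for $i>3m+1$. The type $G_m$ corresponds to the sum of $D_m$ and its dual. Note that $F^3=0$ on $D_m$ and $F^2=0$ on its dual. Put $Q=p^3$. An additive map $\Phi$ is {\it $Q$-linear} if $\Phi(\lambda w)=\lambda^Q\Phi(w)$.

\subsection{An approximate commutation relation}

\begin{proposition}\label{Poperator}
For every $\gamma$ there is a constant $c=c(p,\gamma)$ with the following property. Suppose a curve $X$ of gonality at most $\gamma$ has type $G_m^r$. Then on some vector space $\Omega$ of dimension $mr$ there are
\begin{description}
\item{i)} a nilpotent $Q$-linear map $\Phi$ with $r$ Jordan blocks of size $m$;
\item{ii)} a linear map $T$ whose eigenspaces have dimension at most $c$, such that $\Phi T-T^Q\Phi$ has rank at most $c$.
\end{description}
\end{proposition}

\begin{proof}
Every $w\in H$ can be written as $Ve$ with $F^3e=0$. Define $\Phi w=F^2e$. This lies in $W$. It is independent of $e$, since $F^3$ kills the local-local part of $D$. The map $\Phi:H\to H$ is $Q$-linear. Its image $\Omega$ is the sum of $r$ copies of $\langle z_{2m+2},\dots,z_{3m+1}\rangle$, on which $\Phi z_i=z_{i+1}$. This gives i).

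For $v=Fe\in W$ and $\eta\in H$, put $[v,\eta]=\langle e,\eta\rangle$. We claim that for $z\in k(X)$,
\begin{equation}\label{Ehankel}
[z^pv,\eta]=[v,z\eta]\qquad\text{whenever } v,z^pv\in W\text{ and }\eta,z\eta\in H .
\end{equation}
Indeed, up to a fixed sign, the image of $e$ in $H^1(\CO_X)$ is the coboundary of $v$ for the sequence $0\to\CO_X\to{\rm Fr}_*\CO_X\to B\to0$. Here $B$ is the sheaf of locally exact forms, on which $z$ acts as $z^p$. If $\Delta$ is the polar divisor of $z$, then $v\in H^0(B(-\Delta))$. So $v$ has a coboundary $\xi\in H^1(\CO_X(-\Delta))$. Up to the same sign, both sides of (\ref{Ehankel}) equal the Serre pairing of $\xi$ with $z\eta$.

Let $N_2=\ker(C^2|_H)$. For $\eta\in N_2$ and $w=Ve$ as above, write $C\eta=Fe'$. Then
\begin{equation}\label{Ephi}
[\Phi w,\eta]=\langle Fe,\eta\rangle=\langle e,Fe'\rangle^p=-\langle e',Ve\rangle^{p^2}=-[C\eta,w]^{p^2}.
\end{equation}
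Also, the pairing $W\times N_2\to k$ has no left kernel. For if $e$ is orthogonal to $N_2$, then $e\in H+F^2D$, so $Fe\in F^3D$; and $F^3D\cap H=0$.

For non-constant $z$, the space $H_z=\{\eta\in H:z\eta\in H\}$ has codimension at most $\deg z$ in $H$. Suppose $w\in H_z$, $\Phi w\in H_{z^Q}$ and $\eta\in N_2\cap H_{z^{p^2}}$. By (\ref{Ehankel}) and (\ref{Ephi}),
$$[z^Q\Phi w,\eta]=[\Phi w,z^{p^2}\eta]=-[z^pC\eta,w]^{p^2}=-[C\eta,zw]^{p^2}=[\Phi(zw),\eta].$$
So $\Phi(zw)-z^Q\Phi w$ lies in a fixed subspace of $W$ of dimension at most $p^2\deg z$. It follows that
\begin{equation}\label{Ecomm}
zw\in H\quad\text{and}\quad\Phi(zw)=z^Q\Phi w
\end{equation}
for all $w$ in a subspace of $H$ of codimension at most $3Q\deg z$.

Let $x$ be a non-constant function of degree at most $\gamma$. By (\ref{Ecomm}) with $z=x$, the space $\Omega_0=\{v\in\Omega:x^Qv\in\Omega\}$ has codimension at most $3Q\gamma$ in $\Omega$. Let $T$ be any linear endomorphism of $\Omega$ which is multiplication by $x^Q$ on $\Omega_0$. Its eigenspaces meet $\Omega_0$ trivially. Moreover, $T^Q$ is multiplication by $x^{Q^2}$ on $\bigcap_{j<Q}T^{-j}\Omega_0$. Now ii) follows from (\ref{Ecomm}) with $z=x^Q$.
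\end{proof}

\subsection{Rigidity}

We show that such operators do not exist when $m$ and then $r$ are large. The main point is to make $T$ preserve a flag close to $(\ker\Phi^j)_j$, by a perturbation whose rank is independent of $m$. The invariant $s_T$ below and its power law are linear analogues of the scale function of Willis \cite{Wi}.

\begin{proposition}\label{Prigid}
For every $c\ge1$ there is an $m_0$ such that, for each $m\ge m_0$, there are only finitely many $r$ for which operators as in Proposition \ref{Poperator} exist.
\end{proposition}

\begin{proof}
Choose $\ell$ with $Q^\ell>2c$, and put
$$c_1=(\ell+1)c,\qquad c_2=c+(Q+1)\ell c,\qquad m_0=\ell+1+(c_1+1)(c_2+1).$$
Fix $m\ge m_0$ and suppose $(\Omega_r,\Phi_r,T_r)$ exists for infinitely many $r$. Let $(\Omega,\Phi,T)$ be their ultraproduct along a non-principal ultrafilter. It is defined over the ultrapower $\kappa$ of $k$. A subspace, map or polynomial is {\it internal} if it is an ultraproduct of such objects. Finite-dimensional subspaces are internal. The notation $\kappa[T]$ refers to ordinary polynomials.

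Write $U\lesssim U'$ if $(U+U')/U'$ has finite dimension, and $U\sim U'$ if also $U'\lesssim U$. Let $E=\Phi T-T^Q\Phi$ and $L_j=\ker\Phi^j$. Then $L_m=\Omega$, and for $j<m$ we have $\Phi L_{j+1}=L_j$ and $\Phi^{-1}L_j=L_{j+1}$. Since $\Phi TL_{j+1}\lesssim T^QL_j$, induction gives $TL_j\lesssim L_j$. Counting dimensions in the $\Omega_r$, we get $TL_j\sim L_j$.

For $L=L_j$ and a $\kappa[T]$-submodule $Y\subset\Omega$, not necessarily internal, define
$$s_T(L;Y)=\min\{\dim\,(TU+U+Y)/(U+Y)\ :\ U\text{ internal},\ U\sim L\}.$$

{\it Step 1: $Q\,s_T(L;Y)\le s_{T^Q}(L;Y)$.} Work in $\Omega/Y$. The images of the internal subspaces $U\sim L$ form a family which is closed under sums, intersections and $T$. On $Q$-tuples of members of this family, indexed by $\ZZ/Q$, put
$$\Psi(A_0,\dots,A_{Q-1})=\sum_i\dim\,(TA_i+A_{i+1})/A_{i+1}.$$
Relative dimension is modular, and
$$T(A\cap A')+(B\cap B')\subset(TA+B)\cap(TA'+B').$$
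So $\Psi$ is submodular, and the termwise sum of two minimizing tuples is minimizing. The sum of all cyclic shifts of a minimizing tuple is a constant tuple. Hence $\min\Psi=Q\,s_T(L;Y)$. On the other hand, $\Psi(A,TA,\dots,T^{Q-1}A)=\dim\,(T^QA+A)/A$. This proves the claim.

{\it Step 2: removing $Y$.} Suppose $Y$ has finite rank $\varrho$ over $\kappa[T]$. Suppose $U\sim L$ is internal and $TU\subset U+Y+Z_0$, with $Z_0$ of finite dimension. Since $TU\lesssim U$, we may replace $Y$ in this inclusion by a finite-dimensional subspace $Y'\subset Y$. Let $P_s=Y'+TY'+\dots+T^sY'$. For large $s$ we have $P_{s+1}=P_s+Z$ with $\dim Z\le\varrho$. Then $U'=U+P_s$ satisfies $TU'\subset U'+Z+Z_0$. In particular,
\begin{equation}\label{Eremove}
s_T(L;0)\le s_T(L;Y)+\varrho .
\end{equation}
The same $P_s$ and $Z$ can be used for finitely many spaces $U$ at once.

{\it Step 3: an invariant flag.} Let $Y_0=0$ and $Y_{i+1}=\kappa[T]\,(\Phi Y_i+\im E)$. For $P\in\kappa[T]$ and $y\in\Omega$, we have $\Phi P(T)y\equiv P(T)^Q\Phi y$ modulo $\kappa[T]\im E$. It follows by induction that $Y_i$ has rank at most $ic$.

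If $U\sim L_{j+1}$, then $\Phi U\sim L_j$ and $T^Q\Phi U\subset\Phi TU+\im E$. So Step 1 gives
\begin{equation}\label{Econtract}
Q\,s_T(L_j;Y_{i+1})\le s_T(L_{j+1};Y_i)\qquad(j<m).
\end{equation}
Taking $i=0$ and using (\ref{Eremove}), we get $s_T(L_j;0)\le s_T(L_{j+1};0)/Q+c$. As $s_T(L_m;0)=0$, it follows that $s_T(L_j;0)\le2c$ for all $j$. Now apply (\ref{Econtract}) $\ell$ times. For $j\le m-\ell$, the integer $s_T(L_j;Y_\ell)$ is at most $2c/Q^\ell$, so it is zero.

By Step 2, there are internal subspaces $U_j\sim L_j$ for $1\le j\le m-\ell$, and a single space $Z$ of dimension at most $\ell c$, such that $TU_j\subset U_j+Z$. Replacing $U_j$ by $U_1+\dots+U_j$, we may assume that they are nested. Put $U_0=0$. Working on a complement of $U_{j-1}$ in each $U_j$, we subtract from $T$ an internal linear map with values in $Z$ so that all the $U_j$ become stable.

From now on, $T$ denotes the new operator. Its eigenspaces have dimension at most $c_1$, and $\Phi T-T^Q\Phi$ has rank at most $c_2$.

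{\it Step 4: an exact relation on part of the flag.} Let $\kappa$ act on the second factor of $\Omega\oplus\Omega$ through $Q$-th powers, so that the graph $\Gamma$ of $\Phi$ is a subspace. Let $S=T\oplus T^Q$, and call $\dim\,(\Gamma+S\Gamma)/\Gamma$ the defect of $\Gamma$. It is at most $c_2$. If $M$ is $S$-stable, then the defect of $\Gamma\cap M$ and that of the image of $\Gamma$ modulo $M$ add up to at most the defect of $\Gamma$.

Apply this to the $S$-stable spaces $M_j=U_j\oplus U_{j-1}$. The interval $[1,m-\ell]$ contains $c_2+1$ consecutive segments of length $c_1+1$. So there are $s<t$ with $t-s=c_1+1$ such that $(\Gamma\cap M_t)+M_s$ is $S$-stable. This space is internal. It is therefore stable under $P(S)=P(T)\oplus P(T)^Q$ for every internal polynomial $P$. Thus for $w\in U_t\cap\Phi^{-1}U_{t-1}$,
\begin{equation}\label{Eexact}
\Phi P(T)w-P(T)^Q\Phi w\ \in\ \Phi U_s+U_{s-1}\ \sim\ L_{s-1}.
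\end{equation}

{\it Step 5: the contradiction.} Let $P$ be the internal characteristic polynomial of $T$ on $U_s/U_{s-1}$, so that $P(T)U_s\subset U_{s-1}$. We claim that $P(T)U_j\lesssim U_s$ for $s\le j\le t$. This is clear for $j=s$. If it holds for $j-1$, then $P(T)^QU_{j-1}\lesssim U_{s-1}$, because $Q\ge2$. Since $\Phi U_j\sim U_{j-1}$, relation (\ref{Eexact}) gives $\Phi P(T)U_j\lesssim L_{s-1}$. Hence $P(T)U_j\lesssim L_s\sim U_s$, which proves the claim.

So $P(T)$ has finite rank on $U_t/U_s$. Now return to the spaces $\Omega_r$, for $r$ in a suitable member of the ultrafilter. There $U_t/U_s$ has dimension $(c_1+1)r+O(1)$, and so does the kernel of $P(T)$ on it. But $T$ has at most $c_1$ Jordan blocks for each eigenvalue, on $\Omega_r$ and hence on every subquotient. So this kernel has dimension at most $c_1\deg P=c_1r+O(1)$. This is impossible for large $r$.
\end{proof}

\begin{theorem}\label{Tempty}
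For every $\gamma\ge2$ there is an $m_0=m_0(p,\gamma)$ with the following property. If $m\ge m_0$ and $r$ is sufficiently large, then no smooth curve of gonality at most $\gamma$, of any genus, has type $G_m^r$.
\end{theorem}

\begin{proof}
The constant in Proposition \ref{Poperator} does not depend on $m$, $r$ or the genus. Apply Proposition \ref{Prigid}.
\end{proof}

\begin{corollary}\label{Cempty}
For every odd prime $p$ there is a type $G$ such that $\CH_g(G)$ is empty for all $g$.
\end{corollary}

Let $a_0(p)$ be the smallest $a$-number of a type as in Corollary \ref{Cempty}. Theorem \ref{Texist} shows that $a_0(p)\ge(p+3)/2$. By Theorem \ref{Texcess}, this lower bound cannot be improved by proving transversality to further strata of $\CA_g$.

\begin{question}
What is the order of growth of $a_0(p)$ as a function of $p$?
\end{question}

\end{document}
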